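\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\infty}
\newcommand{\oline}[1]{\overline{#1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Forced Hamilton-Jacobi equations without convexity]{Homogenization of stochastically forced Hamilton-Jacobi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the role of convexity in the homogenization of Hamilton-Jacobi equations driven by an additive noise that is white in time and stationary-ergodic in space. In one dimension, almost sure homogenization holds for every Hamiltonian with power growth and the corresponding local Lipschitz bound, whatever its shape. In every higher dimension, it fails for a suitable smooth noise as soon as the Hamiltonian has a saddle. The one-dimensional result follows from a theorem for nonconvex, possibly degenerate viscous equations in space-time stationary-ergodic environments, which requires only growth bounds and the comparison principle.
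\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\eps\to0$, of the solutions of
\begin{equation}\label{E:main}
u^\eps_t+H(Du^\eps)=F\Big(\frac x\eps,\frac t\eps,\omega\Big)\quad\text{in }\RR^d\times(0,\oo),\qquad u^\eps(\cdot,0)=u_0\in BUC(\RR^d),
\end{equation}
where
\begin{equation}\label{A:noise}
\left\{
\begin{aligned}
&F(x,t,\omega)=f(x,\omega)\cdot\dot B(t,\omega),\\
&f\text{ is a stationary-ergodic random field with values in }\RR^m,\text{ and}\\
&B\text{ is an $m$-dimensional Brownian motion independent of }f.
\end{aligned}
\right.
\end{equation}
Seeger \cite{Seeger} proved that \eqref{E:main} homogenizes when $f\in C^1_b$ and $H$ is convex with power growth. His proof applies the subadditive ergodic theorem to the Lagrangian action, and so depends on convexity. We show that convexity can be dropped if $d=1$, and that it cannot be dropped if $d\ge2$.

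Our assumption on $H$ is that, for some $q>1$ and $\Lambda\ge1$,
\begin{equation}\label{A:H}
\left\{
\begin{aligned}
&\Lambda^{-1}|p|^q-\Lambda\le H(p)\le\Lambda(|p|^q+1)\quad\text{and}\\
&|H(p)-H(p')|\le\Lambda(1+|p|+|p'|)^{q-1}|p-p'|.
\end{aligned}
\right.
\end{equation}
The first line is the growth condition of \cite{Seeger}. For convex $H$ it implies the second, with a larger $\Lambda$.

\subsection{The homogenization result}

The limiting problem is
\begin{equation}\label{E:limit}
\oline u_t+\oline H(\oline u_x)=0\quad\text{in }\RR\times(0,\oo),\qquad\oline u(\cdot,0)=u_0.
\end{equation}

\begin{theorem}\label{T:main}
Let $d=1$. Assume \eqref{A:noise}, \eqref{A:H}, and that $f\in C^{1,\gamma}_b$ almost surely for some $\gamma\in(0,1)$. Then \eqref{E:main} has a unique solution $u^\eps$, and there is a deterministic, continuous $\oline H:\RR\to\RR$, with
\[
C^{-1}|p|^q-C\le\oline H(p)\le C(|p|^q+1)\quad\text{for some }C>1,
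\]
such that the following holds with probability one. For every $u_0\in BUC(\RR)$, $u^\eps$ converges locally uniformly to the viscosity solution of \eqref{E:limit}.
\end{theorem}

No condition is placed on the shape of $H$, even at infinity. For instance, the theorem applies to $H(p)=p^2+3p\sin p$, which has infinitely many wells.

\subsection{The failure of homogenization in higher dimensions}

We say that $H$ has a \emph{saddle} at $p_0$ if it is $C^2$ near $p_0$ and the quadratic form $D^2H(p_0)$ takes both signs on the subspace $\{\xi:\xi\cdot DH(p_0)=0\}$.

\begin{theorem}\label{T:introfail}
Let $d\ge2$, and suppose that $H$ satisfies \eqref{A:H} and has a saddle. Then there are a scalar stationary-ergodic field $f$, with bounded derivatives of all orders, a smooth $u_0\in BUC(\RR^d)$, and $t>0$ such that, with probability one, $u^\eps(0,t)$ has no limit as $\eps\to0$.
\end{theorem}

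An example in every dimension $d\ge2$ is $H(p)=|p|^4+p_2^2-p_1^2$ with $u_0=0$.

\subsection{Viscous equations in dynamic environments}

As a further problem, \cite{Seeger} proposes the homogenization of forced viscous equations with coefficients that oscillate in space and time. In one dimension these read
\begin{equation}\label{E:visc}
u^\eps_t-\eps a\Big(\frac x\eps,\frac t\eps\Big)u^\eps_{xx}+H\Big(u^\eps_x,\frac x\eps,\frac t\eps\Big)=F\Big(\frac x\eps,\frac t\eps\Big),\qquad u^\eps(\cdot,0)=u_0.
\end{equation}
To ensure that \eqref{E:visc} is well posed, we assume
\begin{equation}\label{A:star}
p\cdot D_pH-H\ge\Lambda^{-1}|p|^q-\Lambda\quad\text{for almost every }p.
\end{equation}
After enlarging $\Lambda$, this holds for every convex $H$ satisfying \eqref{A:H}. Indeed, $p\cdot DH-H=H^*(DH)$ and $|p||DH(p)|\ge H(p)-H(0)$. The condition restricts $H$ only for large $|p|$, and it is stable under perturbations whose gradient is $o(|p|^{q-1})$.

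\begin{theorem}\label{T:visc}
Let $d=1$ and $a=\sigma^2$. Suppose that the continuous random fields $\sigma(x,t)$, $H(p,x,t)$, and $f(x)$ are jointly stationary-ergodic under space-time translations and independent of $B$. Assume that
\begin{enumerate}[(a)]
\item $\sigma$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz in $x$;
\item $H(\cdot,x,t)$ satisfies \eqref{A:H} and \eqref{A:star}, and, for some modulus $\varpi$,
\[
|H(p,x,t)-H(p,y,t)|\le\varpi(|x-y|)(1+|p|^q);
\]
\item $f\in C^2_b$, or else $f\in C^1_b$ and $a\equiv0$.
\end{enumerate}
Then the conclusions of Theorem \ref{T:main} hold for \eqref{E:visc}.
\end{theorem}

The diffusion may vanish, and no mixing is assumed in either variable. To our knowledge, the result is new for nonconvex $H$ even when $f=0$ and $a=0$.

Theorems \ref{T:main} and \ref{T:visc} both follow from Theorem \ref{T:homog}, whose hypotheses are growth bounds and the comparison principle. Condition \eqref{A:star} serves only to verify the comparison principle. We remove it for \eqref{E:main}, but not for \eqref{E:visc}. When $d\ge2$, we do not decide the case of nonconvex Hamiltonians without a saddle.

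\subsection{Background}

For the forced equation, the closest works are \cite{Seeger} and that of Cardaliaguet and Seeger \cite{CS}. The latter proves scale-invariant H\"older estimates without convexity. These give compactness but do not identify a limit.

For unforced equations with time-independent coefficients, the one-dimensional nonconvex theory is well developed. First-order equations were treated by Armstrong, Tran, and Yu \cite{ATY} and Gao \cite{Gao}, nondegenerate viscous equations by Davini \cite{Davini} and Kosygina and Yilmaz \cite{KY}, and degenerate ones by Jin \cite{Jin}. That theory rests on time-independent correctors, which solve ordinary differential equations, and on uniform Lipschitz bounds. Neither is available here. The results for general space-time stationary-ergodic media in \cite{JST,KV,Schwab} assume convexity.

Our proof constructs a maximal ordered family of space-time stationary solutions on an extension of the probability space. These solutions determine $\oline H$ on the closure of the set of their slopes, and $\oline H$ is affine on the complementary intervals. This picture, and the use of Riemann problems to justify it, come from the hydrodynamics of attractive particle systems; see Bahadoran, Guiol, Ravishankar, and Saada \cite{BGRS1,BGRS2}, and also Rezakhanlou \cite{R}. A time-independent version appears in \cite{KY}. Stationary solutions of viscous stochastic conservation laws were constructed by time averaging, and shown to be ordered, in \cite{DGR,DDGLR}.

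In our setting the environment need not be Markovian and the gradients are unbounded. There is also no strong maximum principle to order stationary solutions, and no bound on the speed of propagation. The maximality in Proposition \ref{P:chain} substitutes for the former. Lemma \ref{L:soft}, combined with a bound on total variation, substitutes for the latter. The final step is a variant of the perturbed test function method of Evans \cite{Evans}.

Counterexamples for time-independent equations with $d\ge2$ were found by Ziliotto \cite{Z} and Feldman and Souganidis \cite{FS}; see also \cite{FFZ,Jin}. We borrow their idea of long competing strips. In those examples a potential pushes the solution up or down. Our forcing has mean zero at every point, and the push comes from the enhancement effect found in \cite{Seeger}, whose sign is reversed in the concave direction of the saddle.

\subsection{Organization}
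Section \ref{S:prelim} reduces the problem to one with continuous coefficients and collects deterministic facts. The comparison principles are proved in Section \ref{S:CP}. Stationary solutions are constructed in Section \ref{S:stat} and used in Section \ref{S:homog} to prove Theorems \ref{T:main} and \ref{T:visc}. Section \ref{S:fail} contains the counterexample.

\subsection{Notation}
We write $q'=q/(q-1)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $z=(x,t)$. The subscript in $C^k_b$ and $C^{1,\gamma}_b$ means that the corresponding norm on the whole space is finite. A function has \emph{linear growth} if it is bounded in absolute value by $C(1+|x|)$ on each bounded time interval. All sub- and supersolutions are understood in the viscosity sense \cite{CIL} and are assumed to have linear growth. Solutions are continuous.

For functions on $\RR$, $g\preceq h$ means that $h-g$ is nondecreasing. For functions of $(x,t)$, $u\preceq w$ means that $u(\cdot,t)\preceq w(\cdot,t)$ at all times at which both are defined. We say that $u$ \emph{lies between} $w_-$ and $w_+$ if $w_-\preceq u\preceq w_+$. Finally, $V^\eps(z):=\eps V(z/\eps)$ for a function $V$ in the unscaled variables.

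\section{Preliminaries}\label{S:prelim}

\subsection{The random field}\label{SS:OU}

Take $\eps=1$. As in \cite{CS,Seeger}, $u$ solves \eqref{E:main} or \eqref{E:visc} if $u-f\cdot B$ is a viscosity solution of the equation obtained by formal substitution. The case of general $\eps$ is obtained by scaling.

It is convenient to replace $B$ by a stationary process. Extend $B$ to a two-sided Brownian motion, and let
\[
Z(t):=\int_{-\oo}^te^{-(t-s)}\,dB(s),\qquad\text{so that}\qquad dZ=-Z\,dt+dB.
\]
Since $B-Z$ is $C^1$, $u$ is a solution if and only if $u-f\cdot Z$ solves
\begin{equation}\label{E:G}
u_t-a(x,t)\Delta u+G(Du,x,t)=0,
\end{equation}
where
\begin{equation}\label{defG}
G(p,x,t):=H\big(p+Df(x)\cdot Z(t),x,t\big)-\big(f(x)+a(x,t)\Delta f(x)\big)\cdot Z(t).
\end{equation}
The global norms of $f$ are deterministic, by ergodicity. Therefore, with a larger $\Lambda$ and $\kappa(t):=C(1+|Z(t)|)^q$,
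\begin{equation}\label{A:G}
\left\{
\begin{aligned}
&a=\sigma^2,\qquad|\sigma|\le\Lambda,\qquad|\sigma(x,t)-\sigma(y,t)|\le\Lambda|x-y|,\\
&\Lambda^{-1}|p|^q-\kappa(t)\le G(p,x,t)\le\Lambda|p|^q+\kappa(t).
\end{aligned}
\right.
\end{equation}

\subsection{Equations with continuous coefficients}

An \emph{environment} is any triple $(\sigma,G,\kappa)$ of continuous functions satisfying \eqref{A:G}, with $\kappa\ge0$. We say that it satisfies (CP) if the following holds for all $s<T$.
\begin{quote}
(CP) If $u$ is an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution of \eqref{E:G} on $\RR^d\times[s,T)$, and $u(\cdot,s)\le w(\cdot,s)$, then $u\le w$.
\end{quote}
Every environment in this subsection is assumed to satisfy (CP).

\begin{lemma}\label{L:wp}
(a) For each continuous $g$ with linear growth, \eqref{E:G} has a unique solution $u$ on $\RR^d\times[s,\oo)$ with $u(\cdot,s)=g$. If $\ell$ is affine with gradient $p$ and $|g-\ell|\le K+M|\cdot-y|$, then, for all $\rho>0$,
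\begin{equation}\label{barrier}
\begin{split}
|u(x,t)-\ell(x)|&\le K+M(\rho+|x-y|)\\
&\quad+\Big(\Lambda(|p|+M)^q+\frac{d\Lambda^2M}{\rho}\Big)(t-s)+\int_s^t\kappa.
\end{split}
\end{equation}
(b) If the environments and the data converge locally uniformly, and the data have uniformly linear growth, then the solutions converge locally uniformly.
\end{lemma}

\begin{proof}
Replace $\rho+|x-y|$ by $(\rho^2+|x-y|^2)^{1/2}$ on the right-hand side of \eqref{barrier}, and call the result $\psi$. By \eqref{A:G}, $\ell+\psi$ is a supersolution and $\ell-\psi$ a subsolution. This gives \eqref{barrier}. For each $y$ and $K>0$ there is $M$ such that $|g-g(y)|\le K+M|\cdot-y|$, so these barriers enforce the initial condition. Perron's method and the method of half-relaxed limits \cite{CIL} now give (a) and (b).
\end{proof}

In the next two lemmas $d=1$. The first is a form of Sturm's intersection principle.

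\begin{lemma}\label{L:sturm}
Let $u$ and $w$ be solutions on $\RR\times[s,t]$, $\Theta:=u-w$, and $c\in\RR$.
\begin{enumerate}[(a)]
\item If $\Theta\le c$ on the bottom and sides of a rectangle $[x_1,x_2]\times[s,t]$, then $\Theta\le c$ in the rectangle.
\item If $\Theta(\cdot,t)-c$ takes strictly alternating signs at $x_1<\dots<x_n$, then $\Theta(\cdot,s)-c$ takes the same signs at some $y_1<\dots<y_n$.
\end{enumerate}
In particular, if $\Theta(\cdot,s)$ is nondecreasing, or quasiconvex, then so is $\Theta(\cdot,t)$.
\end{lemma}

\begin{proof}
We claim that each component $O$ of $\{\Theta\ne c\}$ in the strip meets $\RR\times\{s\}$. Suppose not, and, by symmetry, let $\Theta>c$ on $O$. Set $\hat u:=u$ on $O$ and $\hat u:=w+c$ elsewhere. Then $\hat u$ is continuous and $\hat u\ge w+c$. A test function that touches $\hat u$ from above at a point outside $O$ also touches $w+c$, so $\hat u$ is a subsolution. It equals $w+c$ at time $s$, and (CP) gives $\hat u\le w+c$, a contradiction.

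Part (a) follows at once. For (b), join each $(x_i,t)$ to a point $(y_i,s)$ by a path within its component. Consecutive paths are disjoint, so $y_i<y_{i+1}$ by the Jordan curve theorem. Finally, a function is nondecreasing if and only if no level has the sign pattern $(+,-)$, and quasiconvex if and only if no level has the pattern $(-,+,-)$.
\end{proof}

Fix $\zeta\in C^1_c(\RR)$ with $\zeta\ge0$, $\int\zeta=1$, and $|\zeta'|\le C\zeta^{1/q}$. A multiple of a high power of a cutoff function will do.

\begin{lemma}\label{L:energy}
Every solution on $\RR\times[0,T]$ satisfies
\[
\frac1{2\Lambda}\int_0^T\!\!\int|u_x|^q\zeta\,dx\,dt\le\int\big(u(x,0)-u(x,T)\big)\zeta\,dx+\int_0^T(C+\kappa)\,dt.
\]
\end{lemma}

\begin{proof}
Consider the semiconvex function
\[
v(x,t):=\sup_{y,s}\Big\{u(y,s)-\frac{|x-y|^2}{2\delta}-\frac{|t-s|^2}{2\delta'}\Big\}.
\]
Let $(x,t)$ be a point of twice differentiability and $(y,s)$ a maximizer. If $\sigma(y,s)\ne0$, put $\theta:=\sigma(x,t)/\sigma(y,s)$, and bound $u(y',s')$ from above using the value of $v$ at $(x+\theta(y'-y),t+s'-s)$. This produces a superjet of $u$ at $(y,s)$ with first derivatives $v_t$ and $v_x$ and second derivative $\theta^2v_{xx}+(1-\theta)^2/\delta$. Hence
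\[
v_t-a(x,t)v_{xx}+\Lambda^{-1}|v_x|^q\le\kappa(s)+\delta^{-1}|\sigma(x,t)-\sigma(y,s)|^2.
\]
If $\sigma(y,s)=0$, the same inequality follows from $v_{xx}\ge-1/\delta$.

Let $\delta\to0$, with $\delta'$ sufficiently small in terms of $\delta$. By the continuity of $u$, $|x-y|^2/\delta\to0$, so the right-hand side is $\kappa(t)+o(1)$, locally uniformly. The singular part of $v_{xx}$ is nonnegative, so the inequality holds in the sense of distributions. Multiply by $\zeta$, integrate by parts, and use
\[
|(a\zeta)_xv_x|\le(2\Lambda)^{-1}|v_x|^q\zeta+C\ind_{\{\zeta>0\}}.
\]
The claim follows by weak lower semicontinuity, first on compact subintervals of $(0,T)$.
\end{proof}

\section{The comparison principle}\label{S:CP}

\subsection{Hamiltonians satisfying \eqref{A:star}}

The following proof adapts a standard device for convex Hamiltonians; see, for example, \cite{DL}. It works in any dimension.

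\begin{proposition}\label{P:CP1}
Suppose that $G(\cdot,x,t)$ satisfies \eqref{A:H} and \eqref{A:star} with a constant that is uniform on bounded time intervals. Suppose also that $G/(1+|p|^q)$ is continuous in $x$, uniformly in $p$ and locally uniformly in $(x,t)$. Then (CP) holds.
\end{proposition}

\begin{proof}
Take $s=0$ and $\theta\in[1/2,1)$. Integrating \eqref{A:star} along rays gives
\[
G(\theta p)\le\theta G(p)-(1-\theta)(c|p|^q-C)
\]
for some $c>0$. By \eqref{A:H} and Young's inequality, with new constants,
\[
G(\theta p+(1-\theta)p')\le\theta G(p)+(1-\theta)\big(C(1+|p'|^q)-c|p|^q\big).
\]
For large $A$, the function $\psi:=-e^{A(t-T)}\langle x\rangle^{q'}-At$ satisfies
\[
\psi_t-a\Delta\psi+C(1+|D\psi|^q)\le-1\quad\text{for }0\le t\le T.
\]
It follows that, on each bounded cylinder and for some $c'>0$, $v:=\theta u+(1-\theta)\psi$ satisfies
\[
v_t-a\Delta v+G(Dv,x,t)\le-c'(1+|Dv|^q).
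\]
Moreover, $v-w\to-\oo$ as $|x|\to\oo$, and $v-w\le(1-\theta)(\psi-u)\le C(1-\theta)$ at time $0$.

Now double the space variable in a large cylinder, as in \cite[Section 8]{CIL}. The second-order error tends to zero because $\sigma$ is Lipschitz in $x$. The first-order error is $G(P,y,t)-G(P,x,t)=o(1)(1+|P|^q)$, and it is absorbed by the right-hand side above. Thus $v-w\le C(1-\theta)$, and we let $\theta\to1$.
\end{proof}

\subsection{General Hamiltonians in one dimension}

We now remove \eqref{A:star} for equation \eqref{E:main}. The key is a regularizing effect for the unforced equation. It is proved by comparing steepness with a special solution, an idea that goes back to Kolmogorov, Petrovskii, and Piskunov \cite{KPP}.

Say that $g$ is \emph{$(K,h)$-regular} if it is within uniform distance $h$ of a $K$-Lipschitz function.

\begin{lemma}\label{L:KPP}
Let $H=H(p)$ satisfy \eqref{A:H}. Let $g\in BUC(\RR)$ be $(K,h)$-regular with $K\ge1$, and let $v$ be the bounded, uniformly continuous solution of $v_t+H(v_x)=0$ with $v(\cdot,0)=g$. Then, for some $L=L(q,\Lambda)$,
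\[
\Lip v(\cdot,t)\le L(K^q+h/t)^{1/q}.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $g$ is Lipschitz. Fix $(x,t)$, and set
\[
k:=(K^q+h/t)^{1/q},\qquad A:=\Lambda(2^q+2)+5,\qquad x_0:=x-Ak^{q-1}t.
\]
Choose $K'\ge\max\{\Lip g,2k\}$. By Hopf's formula for convex data \cite{BE},
\[
\psi(y,s):=\max_{K\le p\le K'}\{p(y-x_0)-sH(p)\}
\]
is a solution. Both $v$ and $\psi$ are Lipschitz. We may therefore alter $H$ for large $|p|$ so that Proposition \ref{P:CP1} holds, and apply Lemma \ref{L:sturm} to $\Theta:=v-\psi$.

The function $\Theta(\cdot,0)$ is at least $g(x_0)-2h$ on $(-\oo,x_0]$ and nonincreasing on $[x_0,\oo)$. Thus no level below $g(x_0)-2h$ has the sign pattern $(-,+)$ at time $0$. The same is then true at time $t$.

Since $H\ge-\Lambda$,
\[
v(x,t)\le g(x)+\Lambda t\le g(x_0)+2h+(A+\Lambda)k^qt.
\]
The choice $p=2k$ gives $\psi(x,t)\ge(2A-\Lambda(2^q+1))k^qt>0$. Hence
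\[
\Theta(x,t)\le g(x_0)+2h-5k^qt<g(x_0)-2h,
\]
and so $\Theta(\cdot,t)$ is nonincreasing near $x$. For $y$ near $x$ we have $\psi(y,t)>0$, so every maximizer $p$ satisfies $H(p)\le2Ak^{q-1}p$, and therefore $p\le Lk$. It follows that $v_x(\cdot,t)\le Lk$ almost everywhere. The lower bound is obtained by the reflection $x\mapsto-x$.
\end{proof}

\begin{proposition}\label{P:CP2}
Let $d=1$, $a=0$, and $G(p,x,t)=H(p+b(x,t))+V(x,t)$, where $H$ satisfies \eqref{A:H}. Suppose that, on bounded time intervals, $b$ and $V$ are bounded, uniformly continuous, and uniformly $\gamma$-H\"older continuous in $x$. Then (CP) holds.
\end{proposition}

\begin{proof}
Let $u$ and $w$ be as in (CP), with $s=0$. Decreasing $T$, we may assume that they are bounded by $C(1+|x|)$. Constants below are independent of the large parameters $R$ and $k$. Choose a Lipschitz function $g$ with $|g|\le CR$ and
\[
u(\cdot,0)-1/R\le g\le w(\cdot,0)+1/R\quad\text{on }[-R,R].
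\]
Let $\pi_k$ be the projection onto $[-k,k]$, and define
\[
G_k(p,x,t):=H(p)+G(\pi_kp,x,t)-H(\pi_kp).
\]
Then $|G_k-H|\le C(1+|p|)^{q-1}$, and $G_k$ is uniformly continuous in $x$, uniformly in $(p,t)$. By the classical theory \cite{CL,Sou}, comparison holds for $G_k$ in $BUC$, and there is a solution $U\in BUC(\RR\times[0,T])$ of $U_t+G_k(U_x,x,t)=0$ with datum $g$. It satisfies $|U|\le h_0:=CR$. Also, $U(\cdot,t)\to g$ as $t\to0$, uniformly in $x$ and $k$.

{\it Step 1: regularity of $U$.} Suppose that $U(\cdot,s)$ is $(K,h)$-regular with $K\ge1$. Let $v$ solve the unforced equation starting from $U(\cdot,s)$ at time $s$. By Lemma \ref{L:KPP} and comparison,
\[
\|U(\cdot,s+\tau)-v(\cdot,s+\tau)\|_\oo\le C\int_0^\tau(K^q+h/r)^{1/q'}dr.
\]
For $\tau=hK^{-q}$, the right-hand side is at most $Ch/K$. Thus, for a constant $L_1\ge1$, $U(\cdot,s+hK^{-q})$ is $(L_1K,L_1h/K)$-regular.

Fix $t\in(0,T]$ and $n\in\NN$, and put
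\[
K_0:=(2h_0/t)^{1/q},\qquad K_j:=L_1^jK_0,\qquad h_j:=h_0(L_1/K_0)^j.
\]
For large $R$ we have $K_0\ge2L_1$, so that $\sum_{j<n}h_jK_j^{-q}\le t$. At every time, $U$ is $(K_0,h_0)$-regular. Applying the preceding implication $n$ times, we find that $U(\cdot,t)$ is $(K(t)/2,e(t))$-regular, where
\[
K(t):=C_n(R/t)^{1/q}\quad\text{and}\quad e(t):=C_nR(t/R)^{n/q}.
\]
Fix $n$ so large that $e(t)/t+K(t)^{q-1}e(t)^\gamma\le C/R$ on $(0,T]$.

{\it Step 2: comparison with $U$.} Let $t_0>0$ be so small that, for every $k$,
\[
u(\cdot,t_0)-3/R\le U(\cdot,t_0)\le w(\cdot,t_0)+3/R\quad\text{on }[-R,R].
\]
Then fix $k\ge K(t_0)$, and define, for $t\ge t_0$,
\[
W(x,t):=\min_y\{U(y,t)+K(t)|x-y|\}.
\]
This function is $K(t)$-Lipschitz in $x$. By Step 1, $U-2e\le W\le U$, and each minimizer satisfies $|x-y|\le4e(t)/K(t)$. A test function for $W$ at $(x,t)$ gives, after translation by $x-y$, one for $U$ at $(y,t)$. Since $G_k=G$ for $|p|\le k$, we obtain
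\[
W_t+G(W_x,x,t)\ge-|K'(t)|\frac{4e}{K}-CK^{q-1}\Big(\frac{4e}K\Big)^\gamma\ge-\frac CR.
\]

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\oo,R/2]$, $\chi(R)\ge\sup_{[-R,R]\times[0,T)}u+h_0$, and $\chi'\le C$. Set $S(t):=C\int_0^tK^{q-1}$ with $C$ large. Then $S\le CR^{1/q'}<R/4$ for large $R$. By \eqref{A:H},
\[
W+\chi(|x|+S(t))+C(1+t)/R
\]
is a supersolution. It lies above $u$ on the bottom and sides of $[-R,R]\times[t_0,T)$. On a bounded domain, comparison with a supersolution that is Lipschitz in $x$ holds for every continuous Hamiltonian. Therefore $u\le U+C/R$ on $[-R/4,R/4]\times[t_0,T)$.

The symmetric argument gives $U\le w+C/R$ on the same set. We conclude by letting $t_0\to0$ and then $R\to\oo$.
\end{proof}

\section{Stationary solutions}\label{S:stat}

In this section and the next, $d=1$. We take $\Omega$ to be the Polish space of environments $\omega=(\sigma,G,\kappa)$, with the topology of local uniform convergence and the translations $(\tau_z)_{z\in\RR^2}$. We assume that
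\begin{equation}\label{A:P}
\PP\text{ is stationary and ergodic},\quad\EE\kappa(0)<\oo,\quad\text{and (CP) holds almost surely.}
\end{equation}
Because $\kappa$ does not depend on $x$, $t^{-1}\int_0^t\kappa\to\EE\kappa(0)$ almost surely.

\subsection{Chains}

Let $\mcl U:=\{w\in C(\RR^2):w(0)=0\}$, with the translations $\tau_zw:=w(z+\cdot)-w(z)$. For $g\in C(\RR)$, set
\[
M(g):=\sup_x\frac{|g(x)-g(0)|}{1+|x|}\quad\text{and}\quad\mcl E(g):=\sup_{R\ge1}\frac1R\int_{-R}^R|g'|^q,
\]
with $\mcl E(g)=\oo$ if $g\notin W^{1,q}_{\rm loc}$. The sets $\{g(0)=0,\ \mcl E(g)\le A\}$ are compact in $C(\RR)$, and $M$ is bounded on each of them.

A \emph{chain} is a stationary, ergodic probability measure $\mu$ on $\Omega\times\mcl U^I$, with $I$ at most countable and first marginal $\PP$, such that
\begin{itemize}
\item almost surely, each coordinate $w_i$ solves \eqref{E:G} in $\RR^2$;
\item almost surely, any two coordinates are comparable for $\preceq$; and
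\item $\EE\int_0^1|\partial_xw_i(x,0)|^qdx<\oo$ for each $i$.
\end{itemize}
We write $\xi=(\omega,(w_i))$ and call the $w_i$ the \emph{elements} of the chain. An \emph{extension} of $\mu$ is a chain with a larger index set and marginal $\mu$.

By \eqref{barrier}, a solution $u$ on $t\ge0$ with $u(0)=0$ satisfies
\begin{equation}\label{dom}
|u(x,t)|\le M(2+|x|)+C(1+M^q)t+\int_0^t\kappa,\qquad M=M(u(\cdot,0)).
\end{equation}
For an element $w$, the maximal ergodic theorem \cite{Krengel} gives $M(w(\cdot,0))\in L^q(\mu)$. If $u$ lies between elements $w_\pm$, then $M(u(\cdot,0))\le M(w_-(\cdot,0))+M(w_+(\cdot,0))$. In that case the right-hand side of \eqref{dom} is bounded by a random variable that does not depend on $u$ and has mean at most $C(1+|x|+t)$.

In particular, $z\mapsto\EE w(z)$ is finite, additive, and locally bounded. Hence
\[
\EE w(x,t)=px-\lambda t
\]
for some $p$, called the \emph{slope} of $w$, and some $\lambda$. If two elements have the same slope, then their difference is monotone in $x$ with increments of mean zero. It is therefore constant in $x$ at each integer time, and uniqueness shows that the elements coincide. We may thus label elements by their slopes, writing $w_p$ and $\lambda_p$. Then $w_p\preceq w_{p'}$ for $p<p'$.

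\begin{lemma}\label{L:linear}
Let $w=w_p$ be an element of a chain. Almost surely, for each $\delta>0$ there is $K$ such that
\[
|w(x,t)-px+\lambda_pt|\le\delta(|x|+t)+K\quad\text{for all }x\in\RR,\ t\ge0.
\]
\end{lemma}

\begin{proof}
For $e\in\RR^2$, Birkhoff's theorem shows that $w(ne)/n$ converges almost surely. The law of $w(ne+z)-w(ne)$ does not depend on $n$, so the limit is invariant under every $\tau_z$ and equals $\EE w(e)$. Thus $w(0,n)/n\to-\lambda_p$. Since $w_x(\cdot,0)$ is stationary and integrable, also $w(x,0)/x\to p$ as $|x|\to\oo$.

The events $A_K:=\{|w(x,0)-px|\le\delta|x|+K\text{ for all }x\}$ increase to an event of full probability. Apply Birkhoff's theorem to $\tau_{(0,1)}$. Almost surely, for some $K$, the set $\{n\ge0:\tau_{(0,n)}\xi\in A_K\}$ contains $0$ and has a positive density. If $n$ is its last point in $[0,t]$, then $t-n=o(t)$. By \eqref{barrier},
\[
|w(x,t)-w(0,n)-px|\le K+\delta(1+|x|)+C(t-n)+\int_n^t\kappa.
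\]
The last two terms are $o(t)$, and so is $w(0,n)+\lambda_pt$.
\end{proof}

\subsection{A maximal chain}

Let $\mu$ be a chain and $c\in\RR$. Let $U$ be a solution on $t\ge0$ that depends measurably on $\xi$, extended by $U(x,t):=U(x,0)$ for $t<0$. Let $z_n$ be independent of $\xi$ and uniformly distributed on
\[
\{(x+ct,t):0\le x\le\sqrt n,\ 0\le t\le n\},
\]
and denote by $\nu_n$ the law of $(\tau_{z_n}\xi,\tau_{z_n}U)$.

\begin{lemma}\label{L:avg}
Suppose that the random variables $\mcl E(\tau_{z_n}U(\cdot,0))$ are tight. Then $(\nu_n)$ is tight. Every limit $\nu$ is stationary, and its last coordinate almost surely solves \eqref{E:G} in $\RR^2$. Any relation $w_i\preceq U$ or $U\preceq w_i$ that holds for $t\ge0$ holds under $\nu$ at all times. Almost every ergodic component of $\nu$ has marginal $\mu$.
\end{lemma}

\begin{proof}
For each $z$, the total variation distance between the laws of $z_n$ and $z_n+z$ tends to zero. This gives the stationarity of any limit.

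Fix $k\in\NN$ and $\eta>0$. The same fact provides $A>0$, and a compact set $\mcl C$ of environments satisfying (CP), such that the following has $\nu_n$-probability at least $1-\eta$ for large $n$: the environment belongs to $\mcl C$, the last coordinate $u$ is a solution for $t\ge-k$, and $\mcl E(u(\cdot,-k))\le A$. By Lemma \ref{L:wp}, the set of such pairs $(\omega,u|_{t\ge-k})$ is compact. This proves tightness. The portmanteau theorem then shows that the last coordinate is a solution under $\nu$, and that the order relations persist.

Each $\nu_n$ has marginal $\mu$, and hence so does $\nu$. The last assertion holds because $\mu$ is ergodic.
\end{proof}

\begin{proposition}\label{P:chain}
There is a chain $\mu$, with set of slopes $\mcl S$ and $\mcl R:=\oline{\mcl S}$, such that
\begin{enumerate}[(a)]
\item $\mcl S$ is unbounded above and below;
\item every element of every extension of $\mu$ has its slope in $\mcl R$; and
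\item the endpoints of the components of $\RR\setminus\mcl R$ belong to $\mcl S$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: adding a steeper element.} Consider a finite chain with greatest element $w$, of slope $p$. For the empty chain, take $w=0$ and $p=0$. Let $U$ be the solution with datum $g(x):=w(x,0)+x$. If the chain is not empty, then $w\preceq U$ by Lemma \ref{L:sturm}.

By uniqueness, $U(x,t)-g(x)=U(0,t)\circ\tau_{(x,0)}$. This is stationary in $x$, and by \eqref{dom} its absolute value has mean at most $C(1+t)$. Together with Lemma \ref{L:energy}, this gives
\[
\EE[U(x+1,t)-U(x,t)]=p+1\quad\text{and}\quad\frac1n\int_0^n\EE\int_0^1|U_x|^qdx\,dt\le C.
\]
By the weak maximal inequality, Lemma \ref{L:avg} applies with $c=0$. Under a limit $\nu$, the variable $\int_0^1|U_x(x,0)|^qdx$ has finite mean, by lower semicontinuity. The variable $U(1,0)$ has mean $p+1$, because it is bounded in $L^q(\nu_n)$. Some ergodic component of $\nu$ is therefore an extension whose new element has slope at least $p+1$. In the same way we can add an element whose slope is smaller, by at least $1$, than all the others.

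{\it Step 2: maximality.} Let $J_1,J_2,\dots$ be the open intervals with rational endpoints. Start from the empty chain. At stage $n$, first add two elements by Step 1. Then, if the resulting chain can be extended by one element with slope in $J_n$, make such an extension.

Let $\mu$ be the projective limit. It is ergodic, because the conditional expectation of an invariant function given any finite stage is invariant, hence constant. Thus $\mu$ is a chain, and (a) holds.

Suppose that an extension of $\mu$ has an element with slope outside $\mcl R$. This slope belongs to some $J_n$ disjoint from $\mcl R$. Taking a marginal, we see that an element with slope in $J_n$ was available at stage $n$. One was therefore added, which is a contradiction. This proves (b).

{\it Step 3: endpoints.} Let $\alpha\notin\mcl S$ be an endpoint, and let $p_k\in\mcl S$ converge monotonically to $\alpha$. For each $n$, the functions $w_{p_k}(\cdot,-n)-w_{p_k}(0,-n)$ are monotone in $k$ on each half-line and lie between two fixed elements. They converge locally uniformly, with uniformly linear growth. By Lemma \ref{L:wp}, $w_{p_k}$ converges in $\mcl U$ to a solution $w_\alpha$. This solution is a function of $\xi$ that commutes with translations. It is comparable with every element and has slope $\alpha$. Adjoining these countably many limits gives a chain that satisfies (c), and does not affect (a) or (b).
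\end{proof}

We fix this chain from now on. The components of $\RR\setminus\mcl R$ are called \emph{gaps}.

\subsection{The effective Hamiltonian}

\begin{lemma}\label{L:soft}
Let $w_-\preceq w_+$ be elements and $\delta>0$. There are constants $K,\ell>0$ and a random variable $Y\ge0$, with $\EE Y\le\delta$, such that the following holds almost surely. If $V$ and $W$ are solutions on $t\ge0$ lying between $w_-$ and $w_+$, and $\Theta:=W-V$, then
\[
|\Theta(0,1)-\Theta(0,0)|\le Y+K\osc_{[-\ell,\ell]}\Theta(\cdot,0).
\]
\end{lemma}

\begin{proof}
The set $\mcl K:=\{g:g(0)=0,\ w_-(\cdot,0)\preceq g\preceq w_+(\cdot,0)\}$ is compact in $C(\RR)$, and its members have uniformly linear growth. For $g\in\mcl K$, let $S(g)$ be the value at $(0,1)$ of the solution with datum $g$. By Lemma \ref{L:wp}, $S$ is continuous on $\mcl K$. By \eqref{dom}, $|S|\le\Phi$ for some $\Phi\in L^1(\mu)$. Define
\[
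Y_\ell:=\sup\Big\{|S(g)-S(\tilde g)|:g,\tilde g\in\mcl K,\ \osc_{[-\ell,\ell]}(g-\tilde g)<1/\ell\Big\}.
\]
This is measurable, since the supremum may be restricted to functions of the form $w_-(x,0)+\int_0^x\beta\,d(w_+-w_-)(\cdot,0)$, with $\beta$ in a fixed countable set of step functions taking values in $[0,1]$.

By compactness, $Y_\ell\to0$ as $\ell\to\oo$, almost surely and hence in $L^1$. For all $g,\tilde g\in\mcl K$ and $k>0$,
\[
|S(g)-S(\tilde g)|\le Y_\ell+2\Phi\ind_{\{\Phi>k\}}+2k\ell\osc_{[-\ell,\ell]}(g-\tilde g).
\]
It remains to choose $\ell$ and $k$ large.
\end{proof}

Apply the lemma to elements $w_p$ and $w_{p'}$ lying between $w_-$ and $w_+$. Their difference is monotone in $x$, so taking expectations gives
\[
|\lambda_p-\lambda_{p'}|\le\delta+2K\ell|p-p'|.
\]
Thus $p\mapsto\lambda_p$ is uniformly continuous on bounded subsets of $\mcl S$. We define $\oline H$ on $\mcl R$ as its continuous extension, and on each gap by affine interpolation. The function $\oline H$ is deterministic and continuous on $\RR$.

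\section{Homogenization}\label{S:homog}

The general one-dimensional result concerns the scaled equation
\begin{equation}\label{E:Geps}
u^\eps_t-\eps a\Big(\frac x\eps,\frac t\eps\Big)u^\eps_{xx}+G\Big(u^\eps_x,\frac x\eps,\frac t\eps\Big)=0\quad\text{in }\RR\times(0,\oo).
\end{equation}

\begin{theorem}\label{T:homog}
Assume \eqref{A:G} and \eqref{A:P}. The function $\oline H$ defined above satisfies
\begin{equation}\label{Hbar}
\Lambda^{-1}|p|^q-\EE\kappa(0)\le\oline H(p)\le\Lambda|p|^q+\EE\kappa(0).
\end{equation}
With probability one, whenever $u^\eps$ solves \eqref{E:Geps} and $u^\eps(\cdot,0)$ converges uniformly to some $u_0\in BUC(\RR)$, $u^\eps$ converges locally uniformly to the solution of \eqref{E:limit}.
\end{theorem}

We work under $\mu$. This suffices, because the conclusion involves only $\omega$, whose law is $\PP$. We use the multiparameter ergodic theorem in the following form \cite[Section 7.1]{JKO}: if $Y\in L^1(\mu)$, then, almost surely,
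\begin{equation}\label{ergodic}
Y(\tau_{z/\eps}\xi)\rightharpoonup\EE Y\quad\text{weakly in }L^1_{\rm loc}(\RR^2)\text{ as }\eps\to0.
\end{equation}

\subsection{Compactness between two elements}

\begin{lemma}\label{L:compact}
Let $w_-\preceq w_+$ be elements. There is a constant $C_0$ such that the following holds almost surely. Let $t_1\ge0$, and let $V_\eps$ solve \eqref{E:Geps} for $t\ge t_1$ and lie between $w^\eps_-$ and $w^\eps_+$, with $V_\eps(0,t_1)$ bounded. Then every sequence $\eps\to0$ has a subsequence along which $V_\eps$ converges locally uniformly to a $C_0$-Lipschitz function.
\end{lemma}

\begin{proof}
Let $N$ bound the absolute values of the slopes of $w_\pm$, and let $\delta\in(0,1)$. Each spatial increment of $V_\eps$ is bounded above and below by those of $w^\eps_\pm$. By Lemma \ref{L:linear},
\[
|V_\eps(y,t)-V_\eps(x,t)|\le(N+1)|x-y|+2\delta(|x|+t)+2\eps K\quad\text{for all }x,y\in\RR.
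\]
The scaled form of \eqref{barrier}, with $\rho=1$, then gives, for $t'\ge t$,
\[
|V_\eps(x,t')-V_\eps(x,t)|\le2\delta(|x|+t)+\eps(2K+N+1)+C_N(t'-t)+\eps\int_{t/\eps}^{t'/\eps}\kappa.
\]
The last term converges locally uniformly to $(t'-t)\EE\kappa(0)$, and $\delta$ is arbitrary. Hence $|V_\eps(z)-V_\eps(z')|\le C_0|z-z'|+o(1)$ locally uniformly, and the Arzel\`a-Ascoli argument applies.
\end{proof}

\subsection{Solutions with slope in a gap}

\begin{lemma}\label{L:gap}
Let $(\alpha,\beta)$ be a gap and $p=\theta\alpha+(1-\theta)\beta$ with $\theta\in(0,1)$. Let $V$ be the solution with datum $\theta w_\alpha(\cdot,0)+(1-\theta)w_\beta(\cdot,0)$. Then $V$ lies between $w_\alpha$ and $w_\beta$, and, almost surely, $V^\eps(x,t)\to px-\oline H(p)t$ locally uniformly.
\end{lemma}

\begin{proof}
Write $\oline H(r)=cr-b$ for $r\in[\alpha,\beta]$. Let $U^+$ and $U^-$ be the solutions with data $\max(w_\alpha,w_\beta)(\cdot,0)$ and $\min(w_\alpha,w_\beta)(\cdot,0)$. By Lemma \ref{L:sturm}, $V$ and $U^\pm$ lie between $w_\alpha$ and $w_\beta$. Set $X_n^\pm:=U^\pm(cn,n)$.

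{\it Step 1: $\EE X_n^\pm/n\to b$.} Let $U$ be either of $U^\pm$, and form $\nu_n$ with the speed $c$. Since $|U_x|^q\le|\partial_xw_\alpha|^q+|\partial_xw_\beta|^q$, Lemma \ref{L:avg} applies. Almost every ergodic component of a limit $\nu$ is an extension of $\mu$. Indeed, its last coordinate lies between $w_\alpha$ and $w_\beta$, and so is comparable with every element.

By Proposition \ref{P:chain}(b), the slope of this coordinate belongs to $[\alpha,\beta]\cap\mcl R=\{\alpha,\beta\}$. The coordinate therefore equals $w_\alpha$ or $w_\beta$. In both cases its value at $(c,1)$ has mean $b$. Since \eqref{dom} gives uniform integrability, it follows that $\int U(c,1)\,d\nu_n\to b$.

On the other hand, the time integral in the definition of $\nu_n$ telescopes:
\[
\int U(c,1)\,d\nu_n=n^{-3/2}\int_0^{\sqrt n}\!\!\int_0^1\EE\big[U(x+c(n+s),n+s)-U(x+cs,s)\big]\,ds\,dx.
\]
Using \eqref{dom} at the base points $(0,0)$ and $(cn,n)$, we see that the right-hand side is $\EE U(cn,n)/n+O(n^{-1/2})$.

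{\it Step 2: the limit of $V^\eps$.} Let $z$ have nonnegative time coordinate. The function $\tau_zV(\cdot,0)$ vanishes at the origin and lies between $\tau_zw_\alpha(\cdot,0)$ and $\tau_zw_\beta(\cdot,0)$. It is thus bounded pointwise by their minimum and maximum. By (CP),
\[
X_n^-(\tau_z\xi)\le V(z+n(c,1))-V(z)\le X_n^+(\tau_z\xi).
\]
Let $\oline V$ be a subsequential limit of $V^\eps$, as in Lemma \ref{L:compact}. Replace $z$ by $z/\eps$, integrate against a nonnegative test function, and use \eqref{ergodic}. We obtain
\[
\EE X_n^-\le n(\oline V_t+c\oline V_x)\le\EE X_n^+
\]
in the sense of distributions. By Step 1, $\oline V_t+c\oline V_x=b$. By Lemma \ref{L:linear}, $\oline V(x,0)=px$. Hence $\oline V=p(x-ct)+bt=px-\oline H(p)t$.
\end{proof}

Let $\mcl D$ be the union of $\mcl S$ and the set of rational points in the gaps. It is countable and dense. For $p\in\mcl D$, let $V_p$ be $w_p$ or the solution in Lemma \ref{L:gap}. Almost surely,
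\begin{equation}\label{planes}
V_p^\eps(x,t)\to px-\oline H(p)t\quad\text{locally uniformly on }\RR\times[0,\oo),\text{ for all }p\in\mcl D.
\end{equation}
Moreover, $V_p$ lies between $w_{p_-}$ and $w_{p_+}$ whenever $p_\pm\in\mcl S$ and $p_-<p<p_+$.

\subsection{The homogenization of the equation}

\begin{proof}[Proof of Theorem \ref{T:homog}]
Fix $\xi$ for which \eqref{planes} holds, Lemmas \ref{L:linear} and \ref{L:compact} hold for all elements, and \eqref{ergodic} holds for the variables $Y$ of Lemma \ref{L:soft}, for all pairs of elements and all rational $\delta$.

For $p\in\mcl D$, compare $V_p$ with $px\pm(K+\eta\langle x\rangle+\int_0^t\kappa)$ plus a suitable multiple of $t$, and let $\eta\to0$. This gives \eqref{Hbar} on $\mcl D$, and hence everywhere.

Let $u^*$ and $u_*$ be the upper and lower half-relaxed limits of $u^\eps$. By \eqref{barrier}, they are bounded on bounded time intervals and equal $u_0$ at $t=0$. By the comparison principle for \eqref{E:limit}, it suffices to show that $u^*$ is a subsolution and $u_*$ a supersolution.

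Suppose that a smooth $\phi$ touches $u^*$ from above at $z_0=(x_0,t_0)$, with $t_0>0$, and that
\[
p:=\phi_x(z_0)\quad\text{and}\quad\vartheta:=\phi_t(z_0)+\oline H(p)>0.
\]
Choose elements $w_\pm$ with slopes $p_-<p-2$ and $p_+>p+2$, and let $C_0$ be as in Lemma \ref{L:compact}. Take a rational $\delta\in(0,\vartheta/8)$, and let $Y,K,\ell$ be as in Lemma \ref{L:soft}. Put $A:=2\vartheta+4C_0$, and choose $\rho\ge A$ with $4K\ell A/\rho\le\vartheta/4$. For $h>0$, set
\[
r:=\rho h,\qquad t_1:=t_0-h,\qquad Q:=[x_0-2r,x_0+2r]\times[t_0-h,t_0+h].
\]
Choose $p'\in\mcl D$ with $|p'-p|\le h$, and write $V:=V_{p'}$, $\oline V:=p'x-\oline H(p')t$, and $\Gamma:=(u^*-\oline V)(z_0)$. By the continuity of $\oline H$, we can fix $h<\min\{1,t_0\}$ so small that
\begin{equation}\label{touch}
u^*-\oline V<\Gamma+\vartheta(t-t_0)+\vartheta h/4\quad\text{in }Q.
\end{equation}

{\it Step 1: a barrier.} Let $\psi_\eps:=0$ on $[x_0-r,x_0+r]$. For $\pm(x-x_0)\ge r$, let
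\[
\psi_\eps(x):=\min\big\{Ah,\ (w_\pm^\eps-V^\eps)(x,t_1)-(w_\pm^\eps-V^\eps)(x_0\pm r,t_1)\big\}.
\]
Then $\psi_\eps$ is quasiconvex, $0\le\psi_\eps\le Ah$, and $V^\eps(\cdot,t_1)+\psi_\eps$ lies between $w^\eps_\pm(\cdot,t_1)$. Let $W_\eps$ solve \eqref{E:Geps} for $t\ge t_1$ with this datum, and put $\Theta_\eps:=W_\eps-V^\eps$.

By (CP) and Lemma \ref{L:sturm}, $W_\eps$ lies between $w_\pm^\eps$, and $\Theta_\eps(\cdot,t)$ is quasiconvex with values in $[0,Ah]$. In particular, the total variation of $\Theta_\eps(\cdot,t)$ is at most $2Ah$.

Choose a sequence $\eps\to0$ and points $z_\eps\to z_0$ such that $u^\eps(z_\eps)\to u^*(z_0)$. By Lemma \ref{L:compact}, we may assume that $\Theta_\eps$ converges locally uniformly to a $2C_0$-Lipschitz function $\Theta\ge0$, which is quasiconvex in $x$. Since $|p_\pm-p'|\ge1$ and $r\ge Ah$, we have $\Theta(x_0\pm2r,t_1)=Ah$. Hence $\Theta\ge Ah-4C_0h=2\vartheta h$ on the sides of $Q$.

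By \eqref{touch}, $u^*<\oline V+\Theta+\Gamma-3\vartheta h/4$ on the bottom and sides of $Q$. For small $\eps$, it follows that $u^\eps\le W_\eps+\Gamma-3\vartheta h/4$ there, and then in all of $Q$ by Lemma \ref{L:sturm}(a). Evaluating at $z_\eps$, we obtain
\begin{equation}\label{lower}
\Theta(z_0)\ge3\vartheta h/4.
\end{equation}

{\it Step 2: the barrier moves slowly at its center.} By Lemma \ref{L:soft}, for almost every $z=(x,t)$ with $t\ge t_1$,
\[
\frac{\Theta_\eps(x,t+\eps)-\Theta_\eps(x,t)}\eps\le Y(\tau_{z/\eps}\xi)+\frac K\eps\osc_{[x-\eps\ell,x+\eps\ell]}\Theta_\eps(\cdot,t).
\]
By the bound on the total variation, the integral of the last term over $x\in\RR$ is at most $4K\ell Ah$. Integrate over $[x_0-r,x_0+r]\times[t_1,t_0]$ and let $\eps\to0$. Since $\Theta(\cdot,t_1)=0$ on $[x_0-r,x_0+r]$, \eqref{ergodic} gives
\[
\int_{x_0-r}^{x_0+r}\Theta(x,t_0)\,dx\le2rh\delta+4K\ell Ah^2.
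\]
By quasiconvexity, $\Theta(\cdot,t_0)\ge\Theta(z_0)$ on at least one half of this interval. Therefore
\[
\Theta(z_0)\le h\Big(2\delta+\frac{4K\ell A}\rho\Big)\le\frac{\vartheta h}2,
\]
which contradicts \eqref{lower}. Thus $u^*$ is a subsolution.

For $u_*$, define $\psi_\eps$ using $V^\eps-w^\eps_\mp$ in place of $w_\pm^\eps-V^\eps$. Start $W_\eps$ from $V^\eps(\cdot,t_1)-\psi_\eps$, and set $\Theta_\eps:=V^\eps-W_\eps$. The argument is then the same, with $|\vartheta|$ in place of $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:visc}]
Consider the environment of Subsection \ref{SS:OU}. Its law is stationary, and $\EE\kappa(0)<\oo$. The process $Z$ is mixing and independent of $(\sigma,H,f)$. A function of $(\sigma,H,f,Z)$ that is invariant under time translations therefore depends only on $(\sigma,H,f)$. This proves ergodicity.

Under the hypotheses of Theorem \ref{T:main}, (CP) holds by Proposition \ref{P:CP2}. Under those of Theorem \ref{T:visc}, it holds by Proposition \ref{P:CP1}. Indeed, $Z$ is locally bounded, and a bounded shift of $p$ changes $p\cdot D_pH-H$ only by a shift of its argument and a term of order $1+|p|^{q-1}$. Lemma \ref{L:wp} now gives existence and uniqueness.

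The function $u^\eps-\eps f(x/\eps)\cdot Z(t/\eps)$ solves \eqref{E:Geps}. Almost surely $Z(t)=o(t)$, so the subtracted term tends to zero uniformly on $\RR\times[0,T]$ for every $T$. We conclude by Theorem \ref{T:homog}.
\end{proof}

\section{Failure of homogenization}\label{S:fail}

The following is a more precise form of Theorem \ref{T:introfail}. It does not rely on uniqueness. For the example in the introduction, the solution exists and is unique by Proposition \ref{P:CP1}.

\begin{theorem}\label{T:fail}
Let $d\ge2$, and let $H$ be continuous, satisfy $|H(p)|\le\Lambda(1+|p|^q)$, and have a saddle at $p_0$. There are $c>0$ and a scalar stationary-ergodic field $f$, with bounded derivatives of all orders, with the following property. Let $u_0$ be bounded, Lipschitz, and equal to $p_0\cdot x$ near the origin, and let $u^\eps$ be any solutions of \eqref{E:main}. Then, for each sufficiently small $t>0$, almost surely,
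\[
\liminf_{\eps\to0}\frac{u^\eps(0,t)}t\le-H(p_0)-c\quad\text{and}\quad\limsup_{\eps\to0}\frac{u^\eps(0,t)}t\ge-H(p_0)+c.
\]
\end{theorem}

\begin{proof}
Choose linearly independent $e_1,e_2\perp DH(p_0)$ such that
\begin{equation}\label{saddle}
H(p_0+\xi_1e_1+\xi_2e_2)-H(p_0)=\xi_2^2-\xi_1^2+o(|\xi|^2),
\end{equation}
and set $y:=(e_1\cdot x,e_2\cdot x)$.

{\it Step 1: the field.} Let $\chi\in C_c^\oo(-3,3)$ equal $1$ on $[-1,1]$ and satisfy $\sum_i\chi(\cdot-4i)=1$. Let $b$ be smooth and $4$-periodic, with $b(s)=s$ on $[-1,1]$. Give the columns and rows of $\ZZ^2$ independent labels $(\ell^1_i)$ and $(\ell^2_j)$, uniform on $[0,1]$, and define
\[
g_0(y):=\sum_{i,j\in\ZZ}\chi(y_1-4i)\chi(y_2-4j)\Big(b(y_2)\ind_{\{\ell^2_j>\ell^1_i\}}+b(y_1)\ind_{\{\ell^2_j\le\ell^1_i\}}\Big).
\]
Let $g:=g_0(\cdot+y^0)$, with $y^0$ independent and uniform on $[0,4)^2$. The two coordinate shifts act ergodically on the two independent sequences of labels, so $g$ is stationary and ergodic. Also $|g|,|D_yg|\le C_0$ for a constant $C_0$.

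Row $j$ is centered at $y_*:=4j-y^0_2$. On the strip $|y_2-y_*|\le1$, we have $g=y_2-y_*$ wherever the label of the row exceeds those of the nearby columns.

For parameters $\alpha,\beta\in(0,1)$, set $f(x):=2\alpha^{3/2}\beta g(y)$. In this proof, $Z$ denotes the stationary solution of
\[
dZ=-2\alpha Z\,dt+2\alpha^{3/2}\beta\,dB.
\]
Then $Z(0)$ has the law of $\alpha\beta\mcl N$, with $\mcl N$ standard normal. In the unscaled variables, $\tilde u:=u-gZ$ solves
\begin{equation}\label{E:tilde}
\tilde u_t+H(D\tilde u+Z\,D_xg)=2\alpha gZ.
\end{equation}

{\it Step 2: the mean speed on a row.} For $\eta\in[0,1]$ and $s\in\RR$, let $k_\eta(s)$ be the minimum of
\[
H(p_0+\pi+\xi_1e_1+\xi_2e_2)-H(p_0)-2\alpha rs
\]
over all $|\pi|\le\eta$ and all $(\xi,r)$ of either of the forms
\begin{enumerate}[(i)]
\item $\xi=(0,\alpha r+s)$, with $|r|\le1$;
\item $\xi=(0,\pm\alpha)+sv$, with $|v|\le C_0$ and $|r|\le C_0$.
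\end{enumerate}
By \eqref{saddle}, $\alpha^{-2}k_0(\alpha s)$ converges, as $\alpha\to0$, to a function $\hat k(s)$. It is bounded in absolute value by $C(1+|s|)^{q+2}$, uniformly in $\alpha$.

In the limit, the expression in case (i) is $(r+s)^2-2rs=r^2+s^2$. In case (ii) it is at least $1/2$ when $|s|$ is small. Thus $\hat k(s)=s^2$ near $0$, and
\[
\EE\hat k(\beta\mcl N)=\beta^2+o(\beta^2).
\]
By dominated convergence, we can fix $\beta$, then $\alpha$, then $\eta>0$ so small that $\EE k_\eta(Z(0))\ge2c$ for some $c>0$.

{\it Step 3: a supersolution.} Let $n\in\NN$ and $\eps=t/n$. The unscaled datum is $\hat u_0(x):=\eps^{-1}u_0(\eps x)$. Compare $\tilde u$ with the supersolution
\[
\hat u_0(x)+C_0|Z(0)|+C\int_0^\tau(1+|Z|)^q,
\]
which is Lipschitz in $x$; here $\tau$ is the unscaled time. We find that, almost surely for large $n$,
\[
\tilde u\le\hat u_0+C_1n\quad\text{on }\RR^d\times[0,n],
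\]
where $C_1$ is deterministic. Fix $R$ with
\[
\eta R>C_1+|H(p_0)|+\EE|k_\eta(Z(0))|.
\]
Take $t$ so small that $u_0=p_0\cdot x$ for $|x|\le Rt$. Put $\delta:=c/(4\alpha)$ and $R':=R|e_1|+7$.

Let $E_n$ be the event that some row with $|j|\le\delta n$ has a label larger than those of all columns with $|i|\le R'n$. On $E_n$, this row has a center $y_*$ with $|y_*|\le4\delta n+4$, and $g=y_2-y_*$ throughout $\{|x|\le Rn,\ |y_2-y_*|\le1\}$.

Let $\Psi(r):=r^2/2$ for $|r|\le1$ and $\Psi(r):=|r|-1/2$ otherwise. Define
\[
\phi(x,\tau):=p_0\cdot x-H(p_0)\tau+\alpha\Psi(y_2-y_*)+\eta\langle x\rangle+C_0|Z(0)|-\int_0^\tau k_\eta(Z).
\]
This is a $C^1$ supersolution of \eqref{E:tilde} in $\{|x|<Rn\}$. Case (i) in the definition of $k_\eta$ applies inside the strip, and case (ii) outside it. Clearly $\phi\ge\tilde u$ at $\tau=0$. By the choice of $R$ and the ergodic theorem, $\phi\ge\tilde u$ on $\{|x|=Rn\}\times[0,n]$ for large $n$. Hence, on $E_n$,
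\[
\frac{u^\eps(0,t)}t=\frac{u(0,n)}n\le-H(p_0)+4\alpha\delta-2c+o(1)=-H(p_0)-c+o(1).
\]

{\it Step 4: conclusion.} By exchangeability, $\PP(E_n)\to\delta/(\delta+R')>0$. Thus $E_n$ occurs infinitely often with positive probability. This event is invariant under finite permutations of the pairs $(\ell^1_i,\ell^2_i)$, so it has probability one by the Hewitt-Savage law. This proves the first inequality.

The second follows by applying the same argument to $-u^\eps$, with Hamiltonian $-H(-p)$, Brownian motion $-B$, and the roles of rows and columns exchanged. We choose $\beta$, $\alpha$, $\eta$, and $c$ small enough for both arguments.
\end{proof}

\end{document}
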